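\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\K}{\mathcal{K}}
\newcommand{\C}{\mathfrak{C}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\rest}{\upharpoonright}
\newcommand{\seq}[1]{\langle #1 \rangle}
\newcommand{\gp}{\mathbf{p}}
\newcommand{\gq}{\mathbf{q}}
\newcommand{\gr}{\mathbf{r}}
\newcommand{\gS}{\operatorname{ga-S}}
\DeclareMathOperator{\tp}{ga-tp}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\cf}{cf}
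\DeclareMathOperator{\LS}{LS}

\title[Symmetry from superstability]{Symmetry from superstability in abstract elementary classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Abstract elementary classes; Superstability; Symmetry; Splitting; Order property; Limit models; Good frames}

\begin{document}

\begin{abstract}
We prove that an abstract elementary class (AEC) which has amalgamation in $\mu$ and is superstable in $\mu$ has the symmetry property for $\mu$-splitting. This answers a question of VanDieren and Vasey, and shows that superstability in $\mu$ suffices for the uniqueness of limit models of size $\mu$. Nothing is assumed about other cardinals.

More generally, in a class that is only stable in $\mu$, symmetry is equivalent to the failure of an order property of length $\mu^+$, and both follow from continuity of splitting. Thus symmetry can be deleted from the hypotheses of the known theorems on long limit models, and from the axioms of a type-full good frame.

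Continuity cannot be omitted. For each uncountable $\mu$ we construct a tame AEC with amalgamation, stable in $\mu$, in which $\mu$-symmetry fails and limit models of size $\mu$ whose lengths have different cofinalities are never isomorphic. This refutes a conjecture of Boney and VanDieren.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A basic test for a notion of superstability in abstract elementary classes (AECs) is whether it implies the uniqueness of limit models, the local substitute for the uniqueness of saturated models. For general background on AECs, see \cite{Bal09}.

The standard local notion, \emph{$\mu$-superstability}, asks for stability in $\mu$ and for the absence of long $\mu$-splitting chains. It goes back to Shelah and Villaveces \cite{ShVi99}, who derived it from categoricity, and it was studied for its own sake by Grossberg, VanDieren, and Villaveces \cite{GVV16}. VanDieren \cite{Van16a} identified a further property, \emph{$\mu$-symmetry}, which together with $\mu$-superstability gives the uniqueness of limit models of size $\mu$. In the first-order setting the symmetry of forking is a consequence of stability. In AECs, symmetry has so far been either assumed or derived from additional hypotheses, usually on cardinals above $\mu$.

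\subsection{Symmetry and superstability}

VanDieren and Vasey \cite[Theorem 1.1]{VV17} proved that $\lambda$-symmetry implies $\mu$-symmetry when $\lambda > \mu$ and the class is superstable in every cardinal of $[\mu, \lambda]$. They asked whether $\mu$-superstability by itself implies $\mu$-symmetry \cite[Question 4.13]{VV17}. We show that it does, so that neither $\lambda$-symmetry nor superstability above $\mu$ is needed in their theorem.

\begin{theorem}\label{main}
Let $\K$ be an AEC and let $\mu \ge \LS(\K)$ be such that $\K_\mu$ has amalgamation. If $\K$ is $\mu$-superstable, then $\K$ has $\mu$-symmetry.
\end{theorem}

The proof is completed at the end of Section \ref{sym-sec}. Several partial results were known. In a class with amalgamation, a $\mu$-superstable class has $\mu$-symmetry if it is superstable throughout $[\mu, \beth_{(2^\mu)^+})$, or if it is $\mu$-tame \cite[Theorem 5.8, Corollary 6.9]{VV17}. Vasey \cite{Vas17a} obtained $\mu$-symmetry from amalgamation, no maximal models, and categoricity in any $\lambda > \mu$. For $\mu = \aleph_0$, Shelah and Vasey \cite{ShVa18} obtained a good frame, symmetry included, from stability and a locality hypothesis. In \cite{Vas17b}, Vasey showed that the variants of symmetry studied in \cite{VV17} are equivalent under superstability. This settled the first half of \cite[Question 4.13]{VV17}; the second half, answered here, is recorded there as open.

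\subsection{Symmetry and the order property}

Theorem \ref{main} is a special case of a result about stable classes. It uses only one consequence of superstability, the \emph{continuity} of splitting along chains of universal extensions (Definition \ref{lc-def}). The form of the order property that we use is called a \emph{ladder} (Definition \ref{ladder-def}).

\medskip\noindent
\textbf{Theorems \ref{no-ladder} and \ref{equiv}.}
\textit{Let $\K$ be an AEC stable in $\mu \ge \LS(\K)$, and suppose that $\K_\mu$ is nonempty and has amalgamation, joint embedding, and no maximal models. Then $\K$ has $\mu$-symmetry if and only if it has no ladder of length $\mu^+$. Both conditions hold if $\K$ has continuity of $\mu$-splitting.}
\medskip

Under continuity, Leung \cite{Leu24} had obtained $\mu$-symmetry assuming in addition a monster model, tameness, and stability in an interval of cardinals above $\mu$.

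Deducing an order from the failure of symmetry is an idea of Shelah, adapted to AECs in \cite[Theorem 5.14]{BGKV16} and \cite[Lemma 5.7]{VV17}. The difficulty is that hypotheses on $\K_\mu$ only yield an order of length $\mu^+$, whereas the usual argument against stability needs length up to a Hanf number. We do not try to lengthen the order. Stability gives each sequence of length $\mu^+$ an invariant type at which it clusters, and continuity lets us realize such a type over a whole model of size $\mu^+$. After doing this $\mu^+$ times, we can exchange the two iterated limits of the types $\tp(a_i b_j / M)$, which is impossible for a ladder. The exchange is in the spirit of Grothendieck's double limit criterion \cite{Gro52}.

\subsection{Implications for limit models and good frames}

An early version of \cite{GVV16} claimed the following statement, but the proof had an error (see the account in \cite[Section 1.2]{VV17}).

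\medskip\noindent
\textbf{Corollary \ref{uq-limit}.(\ref{uq-2}).}
\textit{If $\K$ is $\mu$-superstable and $M_1, M_2 \in \K_\mu$ are limit models over $M_0$, then $M_1 \cong_{M_0} M_2$.}
\medskip

For strictly stable classes, Boney and VanDieren \cite{BV24} proved that limit models whose lengths have high enough cofinality are isomorphic, assuming continuity and symmetry. Beard and Mazari-Armida \cite{BM25} and Beard \cite{Bea25} proved versions for abstract independence relations, each assuming a form of symmetry called (weak) non-forking amalgamation. In Section \ref{app-sec} we remove the symmetry assumption from these theorems. We also show that the symmetry axiom of a type-full good frame follows from the other axioms.

\subsection{The role of continuity}

It is natural to hope that stability alone gives symmetry. Section \ref{example-sec} shows that this is false in every uncountable cardinal $\mu$. In the example, local character and continuity of $\mu$-splitting fail at exactly one cofinality, which can be any uncountable regular $\theta \le \mu$ (or $\aleph_0$, if $\mu^{\aleph_0} = \mu$). The class is tame, and it is superstable in every cardinal above $\mu$. Its limit models of size $\mu$ remember the cofinality of their length, so it is also a counterexample to \cite[Conjecture 1.1]{BV24}.

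\subsection{Notes}

All results are in ZFC. Apart from elementary facts about AECs, the proofs of Theorem \ref{main} and of the results of Section \ref{example-sec} are self-contained. Section \ref{inv-sec} consists of known arguments about splitting, put in the form we need. Towers enter only through the theorems quoted for the applications in Section \ref{app-sec}.

\section{Background}\label{background-sec}

We write $\le$ for the strong substructure relation, and all embeddings are $\K$-embeddings. Through Section \ref{app-sec} we assume:

\begin{hypothesis}\label{hyp}
$\K$ is an AEC and $\mu \ge \LS(\K)$. The class $\K_\mu$ is nonempty and has amalgamation, joint embedding, and no maximal models. Moreover $\K$ is stable in $\mu$, that is, $|\gS(M)| \le \mu$ for $M \in \K_\mu$.
\end{hypothesis}

Here $\gS(M)$ is the set of Galois types of single elements over $M$. We call the members of $\K_\mu$ \emph{small}. If $M \le N$, $M$ is small, and $\bar a$ is a finite tuple from $N$, then $\tp(\bar a / M; N)$ can be computed in any small $N_0$ with $M \le N_0 \le N$ that contains $\bar a$. It does not change when $N$ is enlarged, so we omit $N$. We write $a \models p$ when $a$ realizes $p$.

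\begin{definition}
Let $M \le N$ be small. We say that $N$ is \emph{universal over $M$} if every small extension of $M$ embeds into $N$ over $M$. For a limit ordinal $\delta < \mu^+$, a \emph{universal chain} is an increasing continuous sequence $\seq{M_i \mid i \le \delta}$ of small models with each $M_{i+1}$ universal over $M_i$. Its last model is called \emph{$(\mu, \delta)$-limit over $M_0$}, or just \emph{limit over $M_0$}.
\end{definition}

By amalgamation, a model that is universal (or limit) over $M$ is universal (or limit) over every small $M' \le M$.

We call $\M \in \K_{\mu^+}$ \emph{saturated} if for every small $M \le \M$, every small extension of $M$ embeds into $\M$ over $M$. We use the following standard facts without comment. See \cite[Section II.1]{She09} and, for universal extensions, \cite{GV06}.

\begin{fact}\label{sat-fact} \
\begin{enumerate}
\item Every small model has a universal extension. Every model of size $\mu$ or $\mu^+$ has a saturated extension of size $\mu^+$, and any two saturated models of size $\mu^+$ are isomorphic.
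\item Let $\M$ be saturated and let $M \le \M$ be small. Every embedding of $M$ into $\M$ extends to an automorphism of $\M$. Every type over $M$ is realized in $\M$, and two finite tuples have the same type over $M$ if and only if they are conjugate under $\Aut_M(\M)$.
\item With $M$ and $\M$ as above, $\M$ is the union of an increasing continuous chain $\seq{M_i \mid i < \mu^+}$ of small models with $M_0 = M$ and each $M_{i+1}$ universal over $M_i$.
\end{enumerate}
\end{fact}

\begin{definition}[\cite{She99}]
Let $N \le M$ be small. A type $p \in \gS(M)$ \emph{splits} (or \emph{$\mu$-splits}) \emph{over $N$} if there are $N_1, N_2$ with $N \le N_\ell \le M$ and an isomorphism $f : N_1 \cong_N N_2$ such that $f(p \rest N_1) \neq p \rest N_2$.
\end{definition}

Non-splitting is preserved when $M$ is decreased or $N$ is increased.

\begin{definition}\label{lc-def}
Let $\delta < \mu^+$ be a limit ordinal. In the first two clauses, $\seq{M_i \mid i \le \delta}$ ranges over universal chains and $p$ ranges over $\gS(M_\delta)$.
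\begin{enumerate}
\item $\K$ has \emph{local character at $\delta$} if for each such chain and type there is $i < \delta$ such that $p$ does not split over $M_i$.
\item $\K$ has \emph{continuity at $\delta$} if, whenever $N \le M_0$ is small and no $p \rest M_i$ with $i < \delta$ splits over $N$, the type $p$ does not split over $N$.
\item $\K$ is \emph{$\mu$-superstable} if it satisfies Hypothesis \ref{hyp} and has local character at every limit $\delta < \mu^+$. It has \emph{continuity of $\mu$-splitting} if it has continuity at every limit $\delta < \mu^+$.
\item $\kappa^*_\mu(\K)$ is the least regular $\kappa \le \mu$ such that $\K$ has local character at all regular $\delta \in [\kappa, \mu]$, and is $\infty$ if there is no such $\kappa$.
\end{enumerate}
\end{definition}

Superstability is as in \cite[Definition 2.8]{VV17}, except that amalgamation is only required in $\K_\mu$. Continuity and $\kappa^*_\mu(\K)$ are as in \cite{BV24}.

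Fix a saturated $\C \in \K_{\mu^+}$. The next definition is read inside $\C$. If $\K$ has a monster model, reading it there gives the same notion.

\begin{definition}[\cite{Van16a}]\label{sym-def}
$\K$ has \emph{$\mu$-symmetry} if the following holds. Suppose that $N \le M_0 \le M$ are small and that $a$, $b$ are elements such that:
\begin{enumerate}
\item $M_0$ is limit over $N$, and $M$ is universal over $M_0$;
\item $a \in M \setminus M_0$, and $\tp(a / M_0)$ does not split over $N$;
\item $b \notin M$, and $\tp(b / M)$ does not split over $M_0$.
\end{enumerate}
Then there is $M^b$, limit over $M_0$ and containing $b$, such that $\tp(a / M^b)$ does not split over $N$.

The weaker property \emph{$(\mu, \delta)$-symmetry} of \cite{BV24} requires this only when $M_0$ is $(\mu, \delta)$-limit over $N$.
\end{definition}

The superstable case of the next theorem is due to VanDieren \cite{Van16a}, building on \cite{GVV16}. Another proof is in \cite{Bea25}.

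\begin{fact}[Theorem 1.2 in \cite{BV24}]\label{bv-fact}
Assume that $\K$ has continuity of $\mu$-splitting and $\mu$-symmetry. For $\ell = 1, 2$, let $M_\ell$ be $(\mu, \delta_\ell)$-limit over $M_0$, where $\cf(\delta_\ell) \ge \kappa^*_\mu(\K)$. Then $M_1 \cong_{M_0} M_2$.
\end{fact}

\section{Invariant types}\label{inv-sec}

In this section $\M \in \K_{\mu^+}$ is saturated, and small models are taken inside $\M$. Continuity is not assumed.

\begin{definition}
A \emph{global type} $\gp$ over $\M$ assigns to each small $M \le \M$ a type $\gp | M \in \gS(M)$, in such a way that $(\gp | M') \rest M = \gp | M$ whenever $M \le M'$. For small $N \le \M$, we say that $\gp$ is \emph{$N$-invariant} if $f(\gp | M) = \gp | f[M]$ for all $f \in \Aut_N(\M)$ and all small $M$. We say that $\gp$ is \emph{invariant} if it is $N$-invariant for some small $N$.
\end{definition}

A global type is only a coherent family. It need not be realized in any extension of $\M$, and this will be the central issue. Note that if $\gp$ is $N$-invariant and $N \le M$, then $\gp$ is $M$-invariant and $\gp | M$ does not split over $N$.

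The first lemma restates extension and uniqueness for non-splitting \cite[I.4.10, I.4.12]{Van06}.

\begin{lemma}\label{ext-lem}
Let $M$ be universal over $N$, and suppose that $p \in \gS(M)$ does not split over $N$. There is a unique $N$-invariant global type $\gp$ with $\gp | M = p$. If $M' \ge M$ is small and $q \in \gS(M')$ extends $p$ and does not split over $N$, then $q = \gp | M'$.
\end{lemma}
\begin{proof}
Given a small $M' \ge N$, choose $f \in \Aut_N(\M)$ with $f[M'] \le M$ and put
\[
\gp | M' := f^{-1}(p \rest f[M']).
\]
If $g$ is another choice, then $g f^{-1}$ maps $f[M']$ onto $g[M']$ over $N$. As $p$ does not split over $N$, the two choices give the same type. It follows that the definition commutes with restriction and with $\Aut_N(\M)$, and that $\gp | M = p$. Over small models not containing $N$, define $\gp$ by restriction. Any $N$-invariant global type extending $p$ satisfies the displayed formula, which proves uniqueness.

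For the last statement, $M'$ is also universal over $N$. So $q$ extends to an $N$-invariant global type, and this type must be $\gp$.
\end{proof}

\begin{lemma}\label{lc-cont}
Local character at $\delta$ implies continuity at $\delta$. In particular, a $\mu$-superstable class has continuity of $\mu$-splitting.
\end{lemma}
\begin{proof}
Let $\seq{M_i \mid i \le \delta}$, $N$, and $p$ be as in the definition of continuity. Choose $i < \delta$ such that $p$ does not split over $M_i$, and let $\gp$ be the $N$-invariant global extension of $p \rest M_{i+1}$. Then $\gp$ is also $M_i$-invariant. By Lemma \ref{ext-lem} applied over $M_i$, we have $p = \gp | M_\delta$. Hence $p$ does not split over $N$.
\end{proof}

The next lemma is a form of \cite[Lemma 5.6]{VV17}.

\begin{lemma}\label{pair-lem}
Let $\gp$ be $N$-invariant, let $M \ge N$ be small, and let $a \models \gp | M$. If $b_1, b_2 \in M$ have the same type over $N$, then $\tp(a b_1 / N) = \tp(a b_2 / N)$.
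\end{lemma}
\begin{proof}
Take $g \in \Aut_N(\M)$ with $g(b_1) = b_2$, a small $M'$ containing $M$ and $g[M]$, and $a' \models \gp | M'$. The elements $g(a)$ and $a'$ have the same type over $g[M]$, and $a'$ and $a$ have the same type over $M$. Both of these models contain $N$ and $b_2$. Thus
\[
\tp(a b_1 / N) = \tp(g(a) b_2 / N) = \tp(a' b_2 / N) = \tp(a b_2 / N). \qedhere
\]
\end{proof}

Stability is used through Shelah's tree argument \cite[Claim 3.3]{She99}.

\begin{lemma}\label{tree-lem}
Let $\seq{M_\alpha \mid \alpha \le \mu}$ be an increasing continuous chain of small models and let $p \in \gS(M_\mu)$. There is $\alpha < \mu$ such that $p \rest M_{\alpha + 1}$ does not split over $M_\alpha$.
\end{lemma}
\begin{proof}
Suppose not. For $\alpha < \mu$, choose models $N^1_\alpha, N^2_\alpha$ between $M_\alpha$ and $M_{\alpha+1}$ and a map $g_\alpha \in \Aut_{M_\alpha}(\M)$ with $g_\alpha[N^1_\alpha] = N^2_\alpha$ and $g_\alpha(p \rest N^1_\alpha) \neq p \rest N^2_\alpha$. Let $\sigma \le \mu$ be the least cardinal with $2^\sigma > \mu$.

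For $\alpha \le \sigma$ and $\eta \in {}^{\alpha}2$ we define embeddings $h_\eta : M_\alpha \to \M$, increasing along branches. Start with the identity and take unions at limits. Given $h_\eta$, extend it to an automorphism $\hat h_\eta$ of $\M$. If $\alpha < \sigma$, put
\[
h_{\eta ^\frown 0} := \hat h_\eta \rest M_{\alpha+1}, \qquad h_{\eta ^\frown 1} := (\hat h_\eta \circ g_\alpha) \rest M_{\alpha+1}.
\]
Then $h_{\eta ^\frown 0}(p \rest N^2_\alpha)$ and $h_{\eta ^\frown 1}(p \rest N^1_\alpha)$ are different types over the same model $N_\eta := \hat h_\eta[N^2_\alpha]$.

Since $2^{<\sigma} \le \mu$, one small model $M^*$ contains every $N_\eta$. Let $c \models p$. If $\nu, \nu' \in {}^{\sigma}2$ are distinct and $\eta$ is their longest common initial segment, then $\hat h_\nu(c)$ and $\hat h_{\nu'}(c)$ have different types over $N_\eta$. So $|\gS(M^*)| \ge 2^\sigma > \mu$, a contradiction.
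\end{proof}

\begin{definition}
Let $\seq{c_i \mid i < \mu^+}$ be a sequence of elements of $\M$. A \emph{cluster type} of this sequence over $\M$ is an invariant global type $\gp$ such that, for every small $M \le \M$, unboundedly many $c_i$ realize $\gp | M$.
\end{definition}

The proof of existence follows the usual way of extracting a non-splitting sequence in a stable context (compare \cite[Section I.2]{She90} and \cite{GV06}).

\begin{lemma}\label{cluster-lem}
Every sequence $\seq{c_i \mid i < \mu^+}$ in $\M$ has a cluster type over $\M$.
\end{lemma}
\begin{proof}
Call a type over a small model \emph{large} if unboundedly many $c_i$ realize it. By stability there is a large type over each small model. Restrictions of large types are large.

We claim that there is a small $N$ such that, for every small $M \ge N$, some large type over $M$ does not split over $N$. Otherwise, build an increasing continuous chain $\seq{M_\alpha \mid \alpha \le \mu}$ such that every large type over $M_{\alpha+1}$ splits over $M_\alpha$. A large type over $M_\mu$ then contradicts Lemma \ref{tree-lem}.

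Fix such an $N$. Write $\M$ as the union of an increasing chain $\seq{N_j \mid j < \mu^+}$ of small models with $N_0$ universal over $N$. For each $j$, choose a large $p_j \in \gS(N_j)$ that does not split over $N$. By stability there are $p \in \gS(N_0)$ and an unbounded $S \subseteq \mu^+$ such that $p_j \rest N_0 = p$ for $j \in S$. Let $\gp$ be the $N$-invariant global extension of $p$. By Lemma \ref{ext-lem}, $\gp | N_j = p_j$ for $j \in S$. Every small model lies in one of these $N_j$, so $\gp$ is a cluster type.
\end{proof}

\section{No order property from continuity}\label{op-sec}

\begin{definition}\label{ladder-def}
Let $M$ be small and let $\alpha$ be an ordinal. A \emph{ladder of length $\alpha$ over $M$} consists of elements $\seq{a_i, b_i \mid i < \alpha}$ of an extension of $M$ such that
\[
\tp(a_i b_k / M) \neq \tp(a_i b_l / M) \quad \text{whenever } k < i < l < \alpha.
\]
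We say that $\K$ \emph{has a ladder of length $\alpha$} if there is one over some small model.
\end{definition}

Ladders of each length $\alpha < \mu^+$ always exist: take the $b_i$ to be distinct elements of $M$. We show that continuity excludes the first nontrivial length. It is used only in the next lemma, whose proof is a familiar direct limit construction.

\begin{lemma}\label{realize-lem}
Assume that $\K$ has continuity of $\mu$-splitting. Let $\M$ be saturated and let $\gr$ be an invariant global type over $\M$. There are a saturated $\M' \ge \M$ of size $\mu^+$ and $b \in \M'$ such that $b \models \gr | M$ for every small $M \le \M$.
\end{lemma}
\begin{proof}
Say that $\gr$ is $N$-invariant. Write $\M$ as the union of an increasing continuous chain $\seq{M_i \mid i < \mu^+}$ of small models with $M_0 = N$ and each $M_{i+1}$ universal over $M_i$. Fix $c \in \M$ realizing $\gr | N$. We build an increasing continuous sequence of embeddings $f_i : M_i \to \M$ such that $f_0 = \id_N$ and
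\[
c \models \gr | f_i[M_i].
\]

Given $f_i$, extend it to $g \in \Aut_N(\M)$ and let $c' \models \gr | g[M_{i+1}]$. Both $c$ and $c'$ realize $\gr | f_i[M_i]$, so some $h \in \Aut_{f_i[M_i]}(\M)$ sends $c'$ to $c$. Put $f_{i+1} := (h \circ g) \rest M_{i+1}$. This extends $f_i$, and $c \models \gr | f_{i+1}[M_{i+1}]$ by invariance.

At a limit $\delta$, let $f_\delta := \bigcup_{i < \delta} f_i$ and $q := \tp(c / f_\delta[M_\delta])$. The chain $\seq{f_i[M_i] \mid i \le \delta}$ is universal, and for $i < \delta$ the type $q \rest f_i[M_i] = \gr | f_i[M_i]$ does not split over $N$. By continuity, $q$ does not split over $N$. As $q$ extends $\gr | f_1[M_1]$, Lemma \ref{ext-lem} gives $q = \gr | f_\delta[M_\delta]$.

Now $f := \bigcup_{i < \mu^+} f_i$ embeds $\M$ into itself. Each $f_i$ extends to a member of $\Aut_N(\M)$, so $c$ realizes $f(\gr | M_i)$ for every $i$. Choose $\M' \ge \M$ and an isomorphism $f' : \M' \cong \M$ extending $f$. Then $\M'$ and $b := (f')^{-1}(c)$ are as required.
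\end{proof}

\begin{theorem}\label{no-ladder}
If $\K$ has continuity of $\mu$-splitting, then $\K$ has no ladder of length $\mu^+$.
\end{theorem}
\begin{proof}
Let $M$ be small and let $\seq{a_i, b_i \mid i < \mu^+}$ lie in an extension of $M$. By the L\"owenheim--Skolem axiom and Fact \ref{sat-fact}, we may take this extension to be a saturated model $\M_0 \in \K_{\mu^+}$. We will find $k < i < l$ with $\tp(a_i b_k / M) = \tp(a_i b_l / M)$.

Build an increasing chain $\seq{\M_\alpha \mid \alpha < \mu^+}$ of saturated models of size $\mu^+$, together with $\seq{\gr_\alpha, b^*_\alpha \mid \alpha < \mu^+}$, such that:
\begin{enumerate}
\item\label{req-1} $\gr_\alpha$ is a cluster type of $\seq{b_j \mid j < \mu^+}$ over $\M_\alpha$.
\item\label{req-2} $b^*_\alpha \in \M_{\alpha+1}$ realizes $\gr_\alpha | N$ for every small $N \le \M_\alpha$.
\end{enumerate}

\medskip\noindent\underline{This is possible.}
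Given $\M_\alpha$, Lemma \ref{cluster-lem} provides $\gr_\alpha$, and Lemma \ref{realize-lem} provides $\M_{\alpha+1}$ and $b^*_\alpha$. At a limit stage, take a saturated extension of the union of the earlier models.

\medskip\noindent\underline{This is enough.}
Let $\M := \bigcup_{\alpha < \mu^+} \M_\alpha$. Each small submodel of $\M$ lies in some $\M_\alpha$, so $\M$ is saturated. Let $\gp$ be a cluster type of $\seq{a_j \mid j < \mu^+}$ over $\M$. Choose a small $N$ with $M \le N \le \M$ such that $\gp$ is $N$-invariant, and then choose $\alpha < \mu^+$ with $N \le \M_\alpha$. Write $b^* := b^*_\alpha$.

First, use (\ref{req-1}) to pick $k$ such that $b_k \models \gr_\alpha | N$. By (\ref{req-2}), $b_k$ and $b^*$ have the same type over $N$.

Second, let $N' \le \M$ be a small extension of $N$ containing $b_k$ and $b^*$, and pick $i > k$ such that $a_i \models \gp | N'$. By Lemma \ref{pair-lem},
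\[
\tp(a_i b_k / N) = \tp(a_i b^* / N).
\]

Third, since $a_i \in \M_0$, there is a small $N''$ containing $a_i$ with $N \le N'' \le \M_\alpha$. Use (\ref{req-1}) to pick $l > i$ such that $b_l \models \gr_\alpha | N''$. By (\ref{req-2}), $b^*$ and $b_l$ have the same type over $N''$. Hence
\[
\tp(a_i b^* / N) = \tp(a_i b_l / N).
\]
Combine the two equalities and restrict to $M$.
\end{proof}

\section{Symmetry and the order property}\label{sym-sec}

We now work inside $\C$, and again do not assume continuity.

\begin{definition}
Let $M$ be small and let $\gp, \gq$ be $M$-invariant global types. We call $(a, b)$ a \emph{$(\gp, \gq)$-pair over $M$} if $a \models \gp | M$ and $b \models \gq | M'$ for some small $M' \ge M$ containing $a$. We say that $\gp$ and $\gq$ \emph{commute over $M$} if $(b, a)$ is a $(\gq, \gp)$-pair over $M$ whenever $(a, b)$ is a $(\gp, \gq)$-pair over $M$.
\end{definition}

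\begin{lemma}\label{orbit-lem}
The $(\gp, \gq)$-pairs over $M$ form a single orbit of $\Aut_M(\C)$.
\end{lemma}
\begin{proof}
Such pairs exist, and by invariance their conjugates are again such pairs. Let $(a_1, b_1)$ and $(a_2, b_2)$ be two of them, witnessed by $M_1$ and $M_2$. Take a small $M'$ containing $M_1$ and $M_2$, and let $b \models \gq | M'$. Then
\[
\tp(a_1 b_1 / M) = \tp(a_1 b / M) = \tp(a_2 b / M) = \tp(a_2 b_2 / M),
\]
where the middle equality is Lemma \ref{pair-lem}.
\end{proof}

Under superstability, the implication from (\ref{eq-1}) to (\ref{eq-3}) below is essentially \cite[Lemma 5.7]{VV17}. Passing through (\ref{eq-2}) lets us prove it from stability.

\begin{theorem}\label{equiv}
The following are equivalent:
\begin{enumerate}
\item\label{eq-1} $\K$ has no ladder of length $\mu^+$.
\item\label{eq-2} For every small $M$, any two $M$-invariant global types commute over $M$.
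\item\label{eq-3} $\K$ has $\mu$-symmetry.
\end{enumerate}
\end{theorem}
\begin{proof}
$(\ref{eq-1}) \Rightarrow (\ref{eq-2})$. Let $\gp, \gq$ be $M$-invariant. Build an increasing chain $\seq{M_i \mid i < \mu^+}$ of small models with $M_0 = M$, and elements $a_i, b_i \in M_{i+1}$ with $a_i \models \gp | M_i$ and $b_i \models \gq | M_i$. By (\ref{eq-1}) there are $k < i < l$ with $\tp(a_i b_k / M) = \tp(a_i b_l / M)$. By construction, $(a_i, b_l)$ is a $(\gp, \gq)$-pair and $(b_k, a_i)$ is a $(\gq, \gp)$-pair over $M$. The pair $(b_l, a_i)$ is conjugate to $(b_k, a_i)$, so it is a $(\gq, \gp)$-pair too. By Lemma \ref{orbit-lem}, $\gp$ and $\gq$ commute over $M$.

$(\ref{eq-2}) \Rightarrow (\ref{eq-3})$. Let $N, M_0, M, a, b$ be as in Definition \ref{sym-def}. By Lemma \ref{ext-lem}, $\tp(a / M_0)$ extends to an $N$-invariant global type $\gp$, and $\tp(b / M)$ extends to an $M_0$-invariant global type $\gq$. Both are $M_0$-invariant, and $M$ witnesses that $(a, b)$ is a $(\gp, \gq)$-pair over $M_0$. By (\ref{eq-2}), there is a small $M' \ge M_0$ containing $b$ such that $a \models \gp | M'$.

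Let $M''$ be limit over $M'$, let $a' \models \gp | M''$, and take $h \in \Aut_{M'}(\C)$ with $h(a') = a$. Then $M^b := h[M'']$ contains $b$ and is limit over $M_0$. Moreover $\tp(a / M^b) = \gp | M^b$, which does not split over $N$.

$(\ref{eq-3}) \Rightarrow (\ref{eq-1})$. Let $M$ be small and let $\seq{a_i, b_i \mid i < \mu^+}$ lie in an extension of $M$, which we may take to be $\C$. Let $\gp$ and $\gq$ be cluster types of the $a_i$ and of the $b_i$. Choose a small $N \ge M$ over which both are invariant, and let $M_0$ be limit over $N$. Pick in turn:
\begin{itemize}
\item $k$ such that $b_k \models \gq | M_0$;
\item a small $M_1 \ge M_0$ containing $b_k$, and $i > k$ such that $a_i \models \gp | M_1$;
\item $M_2$ universal over $M_0$ and containing $a_i$, and $l > i$ such that $b_l \models \gq | M_2$.
\end{itemize}
It suffices to show that $\tp(a_i b_k / M_0) = \tp(a_i b_l / M_0)$.

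If $a_i \in M_0$, this holds because $b_k$ and $b_l$ both realize $\gq | M_0$. If $b_l \in M_2$, take $f \in \Aut_N(\C)$ with $f[M_2] \le M_0$. By invariance, $f(b_l)$ is the only realization of $\gq | f[M_2]$, so $b_k = f(b_l) = b_l$.

In the remaining case, $\mu$-symmetry applies to $N, M_0, M_2, a_i, b_l$. It gives $M^b \ge M_0$ containing $b_l$ such that $\tp(a_i / M^b)$ does not split over $N$. By Lemma \ref{ext-lem}, $a_i \models \gp | M^b$. Thus both $(b_l, a_i)$ and $(b_k, a_i)$ are $(\gq, \gp)$-pairs over $M_0$, and Lemma \ref{orbit-lem} finishes the proof.
\end{proof}

Combining Theorems \ref{no-ladder} and \ref{equiv}, we obtain:

\begin{corollary}\label{cont-sym}
If $\K$ has continuity of $\mu$-splitting, then $\K$ has $\mu$-symmetry. Moreover, for every small $M$, any two $M$-invariant global types commute over $M$.
\end{corollary}

\begin{proof}[Proof of Theorem \ref{main}]
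A $\mu$-superstable class with amalgamation in $\mu$ satisfies Hypothesis \ref{hyp}. It has continuity of $\mu$-splitting by Lemma \ref{lc-cont}. Apply Corollary \ref{cont-sym}.
\end{proof}

\section{Limit models and good frames}\label{app-sec}

\subsection{Uniqueness of limit models}

\begin{corollary}\label{uq-limit}
For $\ell = 1, 2$, let $M_\ell$ be $(\mu, \delta_\ell)$-limit over $M_0$. Then $M_1 \cong_{M_0} M_2$ in each of the following cases:
\begin{enumerate}
\item\label{uq-1} $\K$ has continuity of $\mu$-splitting, and $\cf(\delta_1), \cf(\delta_2) \ge \kappa^*_\mu(\K)$.
\item\label{uq-2} $\K$ is $\mu$-superstable.
\end{enumerate}
\end{corollary}
\begin{proof}
Case (\ref{uq-1}) follows from Corollary \ref{cont-sym} and Fact \ref{bv-fact}. In case (\ref{uq-2}) we have $\kappa^*_\mu(\K) = \aleph_0$, and continuity holds by Lemma \ref{lc-cont}.
\end{proof}

This also covers the abstract setting of \cite{BM25, Bea25}. Fix a regular $\kappa \le \mu$, and call a small model \emph{long} if it is $(\mu, \delta)$-limit for some $\delta$ with $\cf(\delta) \ge \kappa$. Consider a relation ``$p$ is \emph{free} over $M_0$'', defined for long $M_0 \le M$ and $p \in \gS(M)$. We require it to be preserved by isomorphisms, by restricting $p$ to a long model between $M_0$ and $M$, and by increasing $M_0$ to a long submodel of $M$. The conditions in the next proposition follow from the hypotheses of the main theorem of \cite{Bea25}, with weak non-forking amalgamation left out.

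\begin{proposition}\label{abstract-prop}
Suppose that such a relation satisfies the following conditions. In (b) and (c), $\delta < \mu^+$ is a limit ordinal and $\seq{M_i \mid i < \delta}$ is an increasing chain of long models with each $M_{i+1}$ universal over $M_i$.
\begin{enumerate}
\item[(a)] If $M_0 \le M \le M'$ are long, $M$ is universal over $M_0$, and $p \in \gS(M)$ is free over $M_0$, then $p$ has exactly one extension to $M'$ that is free over $M_0$.
\item[(b)] If $\cf(\delta) \ge \kappa$, then every type over $\bigcup_{i < \delta} M_i$ is free over some $M_i$.
\item[(c)] If $p_i \in \gS(M_i)$, for $i < \delta$, are increasing and free over $M_0$, then at most one type over $\bigcup_{i < \delta} M_i$ extends all the $p_i$.
\end{enumerate}
Then $\kappa^*_\mu(\K) \le \kappa$ and $\K$ has continuity of $\mu$-splitting. Consequently $\K$ has $\mu$-symmetry, and any two limit models over the same base whose lengths have cofinality at least $\kappa$ are isomorphic over that base.
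\end{proposition}
\begin{proof}
Work in $\C$. For $p$ and $M$ as in (a), the free extensions of $p$ to long models cohere. They define a global type, which is $M$-invariant by the uniqueness in (a).

Given a universal chain $\seq{M_i \mid i \le \delta}$, choose for each $i < \delta$ a model $M_i' \le M_{i+1}$ that is $(\mu, \kappa)$-limit over $M_i$. The $M_i'$ are long, each $M_{i+1}'$ is universal over $M_i'$, and their union is $M_\delta$. Suppose that $\cf(\delta) \ge \kappa$ and $p \in \gS(M_\delta)$. By (b), $p$ is free over some $M_i'$. The free extensions of $p \rest M_{i+1}'$ then form an $M_{i+1}'$-invariant global type $\gp$ with $\gp | M_\delta = p$. So $p$ does not split over $M_{i+2}$. This shows that $\kappa^*_\mu(\K) \le \kappa$.

Next let $\gr$ be any $N$-invariant global type. Apply the previous paragraph to a universal chain of length $\kappa$ starting at $N$, with $p = \gr | M_\kappa$. The types $\gp$ and $\gr$ are both $M_{i+1}'$-invariant and agree on $M_\kappa$, so they are equal by Lemma \ref{ext-lem}. Hence there is a long $N_1 \ge N$, namely $M_i'$, such that $\gr | M$ is free over $N_1$ for all long $M \ge N_1$. By invariance, every image of $N_1$ under $\Aut_N(\C)$ has the same property.

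Finally, let $\seq{M_i \mid i \le \delta}$, $N$, and $p$ be as in the definition of continuity, and let $\gr$ be the $N$-invariant global extension of $p \rest M_1$. By Lemma \ref{ext-lem}, $p \rest M_i = \gr | M_i$ for all $i < \delta$. We may take $N_1 \le M_1$. The types $\gr | M_i'$, for $1 \le i < \delta$, are then free over $M_1'$, and both $p$ and $\gr | M_\delta$ extend all of them. By (c), $p = \gr | M_\delta$, so $p$ does not split over $N$.

The last sentence follows from Corollaries \ref{cont-sym} and \ref{uq-limit}.
\end{proof}

\subsection{Good frames}

Good frames are defined in \cite[Definition II.2.1]{She09}. A frame is \emph{type-full} if all nonalgebraic types are basic. Its \emph{symmetry axiom}, read inside $\C$, is the following statement about small $M_0 \le M$. If $a \in M \setminus M_0$ and $\tp(b / M)$ does not fork over $M_0$, then there is a small $M' \ge M_0$ containing $b$ such that $\tp(a / M')$ does not fork over $M_0$. The other axioms of a type-full good $\mu$-frame include Hypothesis \ref{hyp}.

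\begin{corollary}\label{frame-cor}
The symmetry axiom of a type-full good $\mu$-frame follows from the other axioms.
\end{corollary}
\begin{proof}
Let $M_0$ be small and let $p \in \gS(M_0)$ be nonalgebraic. By extension, uniqueness, and monotonicity, the nonforking extensions of $p$ form a global type. By invariance and uniqueness, this type is $M_0$-invariant. In particular, a type that does not fork over $M_0$ does not split over $M_0$. Also, an algebraic type does not split over any model containing its realization. So the local character axiom of the frame implies that $\K$ is $\mu$-superstable.

Now let $M_0, M, a, b$ be as in the symmetry axiom. Let $\gp$ and $\gq$ be the global nonforking extensions of $\tp(a / M_0)$ and $\tp(b / M_0)$. Then $(a, b)$ is a $(\gp, \gq)$-pair over $M_0$. By Lemma \ref{lc-cont} and Corollary \ref{cont-sym}, $(b, a)$ is a $(\gq, \gp)$-pair over $M_0$. This is the conclusion of the axiom.
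\end{proof}

Recall that $\K$ is \emph{$(\mu, \lambda)$-weakly tame} if types over saturated models of size $\lambda$ are determined by their restrictions to submodels of size $\mu$.

\begin{corollary}
Assume that $\K$ has amalgamation and is superstable in every $\chi \in [\mu, \lambda]$, where $\lambda > \mu$. Then the $\lambda$-saturated models of $\K$ form an AEC with L\"owenheim--Skolem number $\lambda$. If $\K$ is also $(\mu, \lambda)$-weakly tame, then there is a type-full good $\lambda$-frame on the saturated models of size $\lambda$.
\end{corollary}
\begin{proof}
Under the additional assumption of $\lambda$-symmetry, the second conclusion is \cite[Theorem 6.4]{VV17}. The first is established at the start of the proof of that theorem, from \cite[Theorem 22]{Van16b} and without weak tameness. By Theorem \ref{main}, $\lambda$-symmetry holds.
\end{proof}

\section{A stable class without symmetry}\label{example-sec}

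\begin{theorem}\label{example}
Let $\theta \le \mu$ be infinite cardinals with $\theta$ regular. Assume that $\theta > \aleph_0$ or that $\mu^{\aleph_0} = \mu$. There is an AEC $\K$ with $\LS(\K) = \mu$ which has amalgamation, joint embedding, and no maximal models, is $\mu$-tame, is stable in every $\lambda \ge \mu$, and has the following properties.
\begin{enumerate}
\item\label{ex-1} If a $(\mu, \delta_1)$-limit model is isomorphic to a $(\mu, \delta_2)$-limit model, then $\cf(\delta_1) = \cf(\delta_2)$.
\item\label{ex-2} Let $\delta < \mu^+$ be a limit ordinal. If $\cf(\delta) \neq \theta$, then $\mu$-splitting has local character and continuity at $\delta$. If $\cf(\delta) = \theta$, it has neither.
\item\label{ex-3} $(\mu, \delta)$-symmetry fails for every limit $\delta < \mu^+$.
\item\label{ex-4} $\K$ is $\lambda$-superstable, and hence has $\lambda$-symmetry, for every $\lambda > \mu$.
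\end{enumerate}
\end{theorem}

The class consists essentially of the initial segments of a homogeneous linear order, similar to the long line but of cofinality $\mu^+$. We construct the order first.

\subsection{The order}

Let $I$ be ${}^{\omega}\mu$ with the lexicographic order. For an ordinal $\alpha$, let $I \cdot \alpha$ be $\alpha \times I$ with the lexicographic order, that is, $\alpha$ consecutive copies of $I$. Put $L := I \cdot \mu^+$ and let $0$ be its least element. For $y > 0$ in $L$, write $\cf(y)$ for the cofinality of $[0, y)$.

\begin{lemma}\label{order-lem} \
\begin{enumerate}
\item\label{o-1} Every nonempty bounded subset of $L$ has a supremum.
\item\label{o-2} $[x, \infty) \cong L$ for every $x \in L$.
\item\label{o-3} If $x < y$, then $\cf(y)$ is an infinite cardinal at most $\mu$, and $[x, y) \cong I \cdot \cf(y)$.
\item\label{o-4} If $x < y$, then $(x, y)$ contains at least $\mu$ points of cofinality $\theta$.
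\end{enumerate}
\end{lemma}
\begin{proof}
Separating the first coordinate shows that $I \cong I \cdot \mu$. We first prove, for $0 < \alpha < \mu^+$:
\begin{equation}\label{absorb}
I \cdot \alpha \cong I \text{ if $\alpha$ is a successor}, \qquad I \cdot \alpha \cong I \cdot \cf(\alpha) \text{ if $\alpha$ is a limit}. \tag{$*$}
\end{equation}
For $\beta < \mu$ we have $I \cdot (\beta + 1) \cong I \cdot (\beta + \mu) = I \cdot \mu \cong I$. Also $I \cdot (\mu + 1) \cong I \cdot 2 \cong I$. Thus $I \cdot (\beta + 1) \cong I$ for all $\beta \le \mu$. Now use induction on $\alpha$. A limit $\alpha$ is a sum of $\cf(\alpha)$ successor ordinals smaller than $\alpha$, so $I \cdot \alpha \cong I \cdot \cf(\alpha)$. If $\alpha = \gamma + 1$, then $I \cdot \gamma \cong I \cdot \beta$ for some $\beta \le \mu$, so $I \cdot \alpha \cong I \cdot (\beta + 1) \cong I$. This proves (\ref{absorb}).

Since $I \cong I \cdot \mu \cong I \cdot \cf(\mu)$, it follows in both cases that $I \cdot \alpha \cong I \cdot \rho$, where $\rho$ is the cofinality of the order $I \cdot \alpha$. This $\rho$ is infinite and at most $\mu$.

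(\ref{o-1}) Every nonempty subset of $L$ has an infimum, obtained by minimizing one coordinate after another. Apply this to the set of upper bounds.

(\ref{o-2}) Let $z \in I$. The elements above $z$ that first differ from $z$ at coordinate $n$ form a copy of $I \cdot \mu \cong I$, and these copies decrease as $n$ increases. So the order type of $\{z' \in I \mid z' \ge z\}$ does not depend on $z$. Taking $z$ least, we see that it is the order type of $I$. Hence $[x, \infty) \cong I + I \cdot \mu^+ \cong L$.

(\ref{o-3}) By (\ref{o-2}) we may assume that $x = 0$. Write $y = (\gamma, z)$. The elements of $I$ below $z$ that first differ from $z$ at coordinate $n$ form a copy of $I \cdot z(n)$, and these copies increase with $n$. So $[0, y) \cong I \cdot \alpha$ for the ordinal $\alpha = \gamma + \sum_{n < \omega} z(n)$, and $0 < \alpha < \mu^+$. Apply the consequence of (\ref{absorb}) noted above.

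(\ref{o-4}) By (\ref{absorb}), $I \cong I \cdot (\theta + 1)$, so $I$ has a non-minimal point of cofinality $\theta$. As $I \cong I \cdot \mu$, it has at least $\mu$ such points. By (\ref{o-3}), $[x, y)$ begins with a copy of $I$.
\end{proof}

Define
\[
J := \{y \in L \mid y > 0 \text{ and } \cf(y) = \theta\}, \qquad J_x := J \cap [0, x) \quad (0 < x \in L).
\]
By Lemma \ref{order-lem}, $J$ is dense in $L$, and the $J_x$ are exactly the nonempty proper initial segments of $J$ without a maximum. The order $J_x$ has cofinality $\cf(x)$, and $J \setminus J_x$ has a least element if and only if $\cf(x) = \theta$.

Each $J_x$ has size $\mu$, and so $|J| = \mu^+$. The lower bound is Lemma \ref{order-lem}.(\ref{o-4}). The upper bound is clear if $\mu^{\aleph_0} = \mu$. If $\theta > \aleph_0$, note that $(\gamma, z)$ has cofinality $\aleph_0$ whenever infinitely many $z(n)$ are nonzero. So in that case the points of $J$ have only finitely many nonzero coordinates.

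\begin{lemma}\label{homog-lem}
Let $f : J_x \cong J_{x'}$, and let $b, b' \in J$ satisfy $b > x$ and $b' > x'$. Then $f$ extends to an automorphism of $J$ that sends $b$ to $b'$.
\end{lemma}
\begin{proof}
By Lemma \ref{order-lem}, $[x, b) \cong I \cdot \theta \cong [x', b')$ and $[b, \infty) \cong [b', \infty)$. Together these give an isomorphism $g : [x, \infty) \cong [x', \infty)$ with $g(b) = b'$. The map $g$ preserves the cofinality of every point above $x$. It sends $x$ to $x'$, and $\cf(x) = \cf(x')$ because $J_x \cong J_{x'}$. So $f \cup (g \rest J)$ is an automorphism of $J$.
\end{proof}

\subsection{The class}

A \emph{segment} is a linear order isomorphic to $J$ or to some $J_x$. A \emph{chart} of a segment is an isomorphism from it onto an initial segment of $J$.

\begin{lemma}\label{chart-lem} \
\begin{enumerate}
\item If $X$ and $Y$ are segments and $X$ is an initial segment of $Y$, then every chart of $X$ extends to a chart of $Y$.
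\item The union of a well-ordered chain of segments under end extension is a segment.
\end{enumerate}
\end{lemma}
\begin{proof}
For the first part, let $f$ be a chart of $X$ and assume that $X \neq Y$. Take any chart $h$ of $Y$. Then $h[X]$ is some $J_x$, so $|X| = \mu$ and $f[X]$ is some $J_{x'}$. By Lemma \ref{homog-lem}, the map $f \circ h^{-1} : J_x \cong J_{x'}$ extends to an automorphism $g$ of $J$. The chart $g \circ h$ extends $f$.

For the second part, choose increasing charts along the chain by induction. At each stage after the first, and at the end, the union of the earlier charts maps onto a nonempty initial segment of $J$ without a maximum. Its domain is therefore a segment, and the first part lets us continue.
\end{proof}

Let $\K$ consist of the structures $M = (|M|, P^M, <^M)$ in which $<^M$ is a linear order on the unary predicate $P^M$ that makes it a segment. The elements outside $P^M$ carry no structure. Put $M \le N$ if $M$ is a substructure of $N$ and $P^M$ is an initial segment of $P^N$.

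\begin{proof}[Proof of Theorem \ref{example}]
Closure under unions of chains is Lemma \ref{chart-lem}. Coherence and smoothness are immediate from the definition of $\le$. Every model has size at least $\mu$, and every subset of $J$ of size at most $\mu$ lies in some $J_x$. So $\K$ is an AEC with $\LS(\K) = \mu$.

To amalgamate $M_1$ and $M_2$ over $M_0$, extend one chart of $P^{M_0}$ to charts of $P^{M_1}$ and of $P^{M_2}$, and take the larger image. Outside $P$, amalgamate the underlying sets. Joint embedding is similar. There are no maximal models, because points can always be added outside $P$.

Using charts and Lemma \ref{homog-lem}, we see that the nonalgebraic types over a model $M$ are the following.
\begin{itemize}
\item The type $q_M$ of a new point outside $P$.
\item If $|P^M| = \mu$, the type $s_M$ of a point of $P$ above $P^M$ that is not the least such point.
\item If $P^M$ has cofinality $\theta$, the type $t_M$ of the least point of $P$ above $P^M$.
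\end{itemize}
These are distinct, since embeddings map $P$ onto an initial segment of $P$. Thus $\K$ is stable in every $\lambda \ge \mu$. Two distinct types over $M$ already differ over any small submodel that contains the realizations of the algebraic ones and, if $|P^M| = \mu$, contains $P^M$. So $\K$ is $\mu$-tame.

For small $M_0 \le M$ we have $q_M \rest M_0 = q_{M_0}$ and $s_M \rest M_0 = s_{M_0}$. Isomorphisms respect this notation, so neither $q_M$ nor $s_M$ splits over $M_0$.

(\ref{ex-1}) In a universal chain $\seq{M_i \mid i \le \delta}$, the model $M_{i+1}$ realizes $s_{M_i}$. The initial segments $P^{M_i}$ are therefore strictly increasing, and $P^{M_\delta}$ has cofinality $\cf(\delta)$.

(\ref{ex-2}) Let $\seq{M_i \mid i \le \delta}$ be a universal chain. If $\cf(\delta) \neq \theta$, then every type over $M_\delta$ is algebraic, or is $q_{M_\delta}$, or is $s_{M_\delta}$. So local character holds at $\delta$, and continuity follows from Lemma \ref{lc-cont}.

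Suppose that $\cf(\delta) = \theta$, and let $t := t_{M_\delta}$. For $i < \delta$, the restriction $t \rest M_i = s_{M_i}$ does not split over $M_0$. Choose an embedding $f : M_\delta \to M_1$ over $M_0$. Then
\[
f(t) = t_{f[M_\delta]} \neq s_{f[M_\delta]} = t \rest f[M_\delta],
\]
so $t$ splits over $M_0$. Thus continuity fails at $\delta$. By Lemma \ref{lc-cont}, so does local character.

(\ref{ex-3}) Work in $\C$. Let $M_0$ be $(\mu, \delta)$-limit over $N$ and let $M$ be universal over $M_0$. Take $a \in M$ realizing $s_{M_0}$ and $b$ realizing $s_M$. These satisfy the hypotheses of Definition \ref{sym-def}. Let $M^b \ge M_0$ be any small model containing $b$. Since $a < b$, it contains $a$, so $\tp(a / M^b)$ is algebraic. By Lemma \ref{ext-lem}, the only extension of $s_{M_0}$ to $M^b$ that does not split over $N$ is the nonalgebraic type $s_{M^b}$. Hence $\tp(a / M^b)$ splits over $N$.

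(\ref{ex-4}) Let $\lambda > \mu$. If $M_1 \in \K_\lambda$ is universal over some $M_0 \in \K_\lambda$, then $P^{M_1} \cong J$. So the only nonalgebraic type over a $\lambda$-limit model $M$ is $q_M$, which does not $\lambda$-split over any submodel of size $\lambda$. Therefore $\K$ is $\lambda$-superstable, and it has $\lambda$-symmetry by Theorem \ref{main}.
\end{proof}

In particular, continuity cannot be dropped from Theorem \ref{no-ladder}, Corollary \ref{cont-sym}, or Corollary \ref{uq-limit}.(\ref{uq-1}). Nor can superstability in $\mu$ be weakened to stability in the transfer theorem of \cite{VV17}.

Boney and VanDieren \cite[Conjecture 1.1]{BV24} conjectured the following for an AEC that has amalgamation in $\mu$ and is stable in $\mu$: the regular $\alpha \le \mu$ for which $(\mu, \alpha)$-limit models are isomorphic to $(\mu, \mu)$-limit models form a nontrivial interval with least element $\kappa^*_\mu(\K)$. As noted in \cite{Bea25}, a proviso is needed when $\cf(\mu)$ is below the local character cardinal. The conjecture fails even with that proviso.

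\begin{corollary}
For every regular $\mu \ge \aleph_3$ there is a $\mu$-tame AEC $\K$ with amalgamation, joint embedding, and no maximal models such that $\K$ is stable in $\mu$ and $\kappa^*_\mu(\K) = \aleph_2$, but no $(\mu, \alpha)$-limit model with $\alpha < \mu$ regular is isomorphic to a $(\mu, \mu)$-limit model.
\end{corollary}
\begin{proof}
Apply Theorem \ref{example} with $\theta = \aleph_1$.
\end{proof}

Theorem \ref{example} does not cover $\mu = \aleph_0$. Also, Corollary \ref{uq-limit} gives only one half of the description of limit models under continuity; the other half is known for $\aleph_0$-tame classes with a suitable independence relation \cite{BM25}. We leave both points open.

\begin{question}
Assume Hypothesis \ref{hyp}. If $\mu = \aleph_0$, must $\K$ have $\mu$-symmetry? If $\K$ has continuity of $\mu$-splitting and $\alpha < \kappa^*_\mu(\K) \le \beta \le \mu$ with $\alpha, \beta$ regular, can a $(\mu, \alpha)$-limit model be isomorphic to a $(\mu, \beta)$-limit model?
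\end{question}

\end{document}
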